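\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cont{\mathfrak{c}}
\def\cd{\text{$|\cdot|$}-divisible}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Pseudocompact abelian groups: a short proof]{A short proof of the algebraic description of pseudocompact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikranjan, Dorantes-Aldama and Shakhmatov recently determined which abelian groups carry a pseudocompact Hausdorff group topology. Their proof rests on a theorem of Dikranjan and Giordano Bruno about the free rank, on the earlier solutions of the torsion case and the connected case, and on a decomposition theorem of Galindo and Macario. We prove the full description without assuming any of these results. Necessity comes from one map into a Cantor cube which is constant on the cosets of the torsion subgroup. Sufficiency comes from one embedding formula, which serves in both the torsion case and the connected case. The only prerequisites are the Comfort-Ross theorem, Pontryagin duality and textbook algebra.
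\end{abstract}

\maketitle

{\em Group topologies are Hausdorff throughout.}

We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$, $\Z(n)=\Z/n\Z$ and $\cont=2^\omega$. For an abelian group $G$ and $n\in\N$, the image and the kernel of multiplication by $n$ are $nG$ and $G[n]$, and $nG[m]$ means $n(G[m])$. If $nG=\{0\}$ for some $n\in\N$, then $G$ is {\em bounded\/} and the least such $n$ is its {\em exponent\/}. The symbols $t(G)$, $r_0(G)$ and $G^{(\tau)}$ stand for the torsion subgroup, the free rank and the direct sum of $\tau$ copies of $G$.

A subgroup of $G$ is {\em essential\/} if it meets every non-zero subgroup of $G$ non-trivially. A homomorphism which is injective on an essential subgroup is injective.

\section{Introduction}

A topological group is {\em pseudocompact\/} when it carries no unbounded continuous real-valued function. A subset of a space is {\em $G_\delta$-dense\/} when it meets every non-empty $G_\delta$-set. The two notions are linked by a classical theorem.

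\begin{theorem}[Comfort and Ross \cite{CRoss}]\label{CR}
\leavevmode
\begin{itemize}
\item[(i)] A topological group is pseudocompact if and only if it is a $G_\delta$-dense subgroup of a compact group.
\item[(ii)] A product of pseudocompact groups is pseudocompact.
\end{itemize}
\end{theorem}

This paper concerns the following question of Dikranjan and Shakhmatov.

\begin{problem}\cite[Problem 0.2]{DiS}\label{problem}
Which abelian groups admit a pseudocompact group topology?
\end{problem}

The answer involves one set-theoretic notion and one algebraic notion.

\begin{definition}\cite{CEG,DiS}\label{def:delta}
A subset of a power $C^I$ is {\em $\omega$-dense\/} if it projects onto $C^A$ for every countable $A\subseteq I$. For an infinite cardinal $\sigma$, let $\delta(\sigma)$ be the least size of an $\omega$-dense subset of $\{0,1\}^\sigma$. A cardinal $\tau$ is {\em admissible\/} if $\delta(\sigma)\le\tau\le2^\sigma$ for some infinite $\sigma$.
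\end{definition}

In \cite{DDS,DiS}, admissible cardinals are defined as the cardinalities of infinite pseudocompact groups. The two definitions agree \cite[Lemma 2.7 and Theorem 3.3]{DiS}; see also \cite{CR85}. Only Definition \ref{def:delta} is used below.

\begin{definition}\cite{DDS}\label{def:GM}
Let $G$ be an abelian group.
\begin{itemize}
\item[(i)] Put $|G|_d=\min\{|nG|:n\in\N\}$, and call $G$ {\em \cd\/} if $|G|_d=|G|$.
\item[(ii)] Let $m_G$ be the least $n\in\N$ for which $nG$ is \cd.
\item[(iii)] A {\em Galindo-Macario decomposition\/} is a splitting $G=B\oplus H$ with $B$ bounded and $H$ \cd. It is {\em minimal\/} if the exponent of $B$ is as small as possible.
\end{itemize}
\end{definition}

The existence of $m_G$ and of such decompositions is shown in Section \ref{sec:GM}. Problem \ref{problem} was solved by Dikranjan, Dorantes-Aldama and Shakhmatov. The next statement combines all forms of their solution \cite[Theorems 5.1, 5.2 and 6.2, Corollaries 5.5 and 6.3]{DDS}.

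\begin{theorem}\label{main}
For an abelian group $G$ with $m=m_G$, conditions (i)--(vi) are equivalent.
\begin{itemize}
\item[(i)] $G$ admits a pseudocompact group topology.
\item[(ii)] Both summands of some Galindo-Macario decomposition of $G$ admit pseudocompact group topologies.
\item[(iii)] $G[m]$ and $mG\cong G/G[m]$ admit pseudocompact group topologies.
\item[(iv)] The following two cardinal conditions hold:
\begin{itemize}
\item[(a)] either $mG=\{0\}$, or $\delta(\sigma)\le r_0(G)\le|mG|\le2^\sigma$ for some $\sigma\ge\omega_1$;
\item[(b)] $|nG[m]|$ is finite or admissible for every $n\in\N$.
\end{itemize}
\item[(v)] The group $G[m]$, and the summand $B$ of every minimal Galindo-Macario decomposition, admit zero-dimensional pseudocompact group topologies. The group $mG$, and the summand $H$ of every Galindo-Macario decomposition, admit connected, locally connected pseudocompact group topologies.
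\item[(vi)] In some pseudocompact group topology on $G$, the connected component of $0$ is a locally connected, \cd\ topological direct factor.
\end{itemize}
\end{theorem}

Most of the work behind this theorem lies in the results quoted in \cite{DDS}:
\begin{enumerate}
\item the lower bound of Dikranjan and Giordano Bruno for the free rank of a non-torsion pseudocompact abelian group \cite[Theorem 1.18]{DiG}, an application of their theory of the divisible weight;
\item the boundedness of pseudocompact torsion abelian groups \cite[7.4]{CR88};
\item the solutions of the torsion case and of the connected case of Problem \ref{problem} \cite[Theorems 6.2 and 7.1]{DiS};
\item the existence of Galindo-Macario decompositions \cite[Lemma 4.1]{GM}, obtained from basic subgroups; see \cite{DiG2} for another proof.
\end{enumerate}
To these, \cite{DDS} adds an analysis of minimal decompositions through Ulm-Kaplansky invariants. The necessity of (iv)(a) was in substance derived from (1) and (4) in \cite[Theorem 4.4]{GM}. According to \cite{DDS}, an unpublished manuscript of Dikranjan and Shakhmatov contains another proof of (1) and a different answer to Problem \ref{problem}; we have not seen it.

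We give a direct proof of Theorem \ref{main} which assumes none of (1)--(4). The contribution is the method, not the statements. Items (1) and (2) are replaced by the map \eqref{eq:c}, which requires no structure theory of compact groups and no Baire category argument. Both constructions in (3) are replaced by formula \eqref{eq:f}. In place of (4), we split off a small pure subgroup containing $m_GG$; the resulting decomposition is automatically minimal.

Apart from Theorem \ref{CR}, we rely on three textbook facts (see \cite{Fuchs,HR}).
\begin{itemize}
\item {\em Pontryagin duality.} If $X$ is the group of continuous characters of a compact abelian group $K$, then evaluation is a bijection $K\to\Hom(X,\T)$.
\item {\em Pr\"ufer's theorem.} A bounded abelian group is a direct sum of cyclic groups of prime power order.
\item {\em Injectivity.} By Baer's criterion, $\T$ is an injective $\Z$-module and $\Z(p^k)$ is an injective $\Z(p^k)$-module for every prime power $p^k$. The same then holds for their powers.
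\end{itemize}

Section \ref{sec:dense} contains two standard lemmas on $\omega$-dense sets. The necessary conditions are obtained in Section \ref{sec:nec}, and the topologies are constructed in Section \ref{sec:suf}. Section \ref{sec:GM} is purely algebraic. These three sections are independent of each other, and they are put together in Section \ref{sec:proof}.

\section{$\omega$-dense subsets of products}
\label{sec:dense}

Both lemmas of this section are well known. We include proofs to keep the paper self-contained.

\begin{lemma}\label{delta}
Let $\sigma$ be an infinite cardinal.
\begin{itemize}
\item[(i)] $\delta(\sigma)\ge\cont$ and $\delta(\omega)=\delta(\omega_1)=\cont$. Hence, if $\delta(\sigma)\le\tau\le2^\sigma$ holds for $\sigma=\omega$, it also holds for $\sigma=\omega_1$.
\item[(ii)] If $1\le|C|\le\cont$ and $|I|=\sigma$, then $C^I$ has an $\omega$-dense subset of size at most $\delta(\sigma)$.
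\end{itemize}
\end{lemma}
\begin{proof}
(i) An $\omega$-dense subset of $\{0,1\}^\sigma$ maps onto $\{0,1\}^\omega$. For $\sigma\le\omega_1$, the points with countable support form an $\omega$-dense set of size $\cont$.

(ii) Take an $\omega$-dense subset of $\{0,1\}^{\omega\times I}$ of size $\delta(\sigma)$, and apply a surjection $\{0,1\}^\omega\to C$ at each $i\in I$.
\end{proof}

\begin{lemma}\label{topology}
Let $C$ be $\T$ or a finite group, and let $H$ be an $\omega$-dense subgroup of $C^I$. Then $H$ is pseudocompact. It is zero-dimensional if $C$ is finite, and it is connected and locally connected if $C=\T$.
\end{lemma}
\begin{proof}
A $G_\delta$-set containing a point $x$ contains all points which agree with $x$ on a suitable countable set of coordinates. So $H$ is $G_\delta$-dense, and Theorem \ref{CR}(i) applies. If $C$ is finite, then $C^I$ is zero-dimensional.

Let $C=\T$. Call a {\em box\/} any product of non-empty connected open subsets of $\T$, all but finitely many equal to $\T$. It suffices to show that $H\cap U$ is connected for each box $U$. If it is not, then, as $H$ is dense, $H\cap U$ is covered by two disjoint non-empty open sets $V_0,V_1\subseteq U$. The connected set $U$ lies in $\overline{V_0}\cup\overline{V_1}$, so $Z=U\cap\overline{V_0}\cap\overline{V_1}$ is non-empty. A maximal disjoint family of boxes in $V_i$ has dense union in $V_i$, and it is countable because boxes have positive Haar measure. Thus membership in $Z$ depends on countably many coordinates, and so $Z$ meets $H$. This is impossible, since $Z$ misses $V_0\cup V_1$.
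\end{proof}

\section{Cardinal restrictions on pseudocompact abelian groups}
\label{sec:nec}

In this section $G$ is a pseudocompact abelian group. By Theorem \ref{CR}(i), it is $G_\delta$-dense in a compact group $K$, which is necessarily abelian. Let $X$ be the group of continuous characters of $K$. The topology enters only through the next lemma, whose second item is one half of a criterion of Hern\'andez and Macario \cite{HM}.

\begin{lemma}\label{characters}
\leavevmode
\begin{itemize}
\item[(i)] If $k\in\N$ and $kG$ is infinite, then $kX$ is infinite and $|kG|\le2^{|kX|}$.
\item[(ii)] For every countable subgroup $Y$ of $X$ and every homomorphism $\varphi:Y\to\T$, there is $g\in G$ with $\chi(g)=\varphi(\chi)$ for all $\chi\in Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) As $X$ separates points, the evaluation map $G\to\Hom(kX,\T)$ has kernel $G[k]$. So $kG$ embeds in $\Hom(kX,\T)$. This group is finite if $kX$ is finite, and has size at most $\cont^{|kX|}=2^{|kX|}$ otherwise.

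(ii) Extend $\varphi$ to $X$. By duality, the set of all $x\in K$ with $\chi(x)=\varphi(\chi)$ for every $\chi\in Y$ is non-empty. It is a $G_\delta$-set, so it meets $G$.
\end{proof}

We shall apply the following theorem to constant sequences and to $k_n=n!$.

\begin{theorem}\label{necessity}
Let $k_1,k_2,\dots$ be positive integers, each dividing the next, such that all groups $k_nG$ are infinite. Put $T=\bigcup_{n\in\N}G[k_n]$. Then
\begin{equation}\label{eq:nec}
\delta(\sigma)\le|G/T|\le\min_{n\in\N}|k_nG|\le2^\sigma
\end{equation}
for some cardinal $\sigma\ge\omega_1$.
\end{theorem}
\begin{proof}
By Lemma \ref{delta}(i), it is enough to find an infinite $\sigma$ satisfying \eqref{eq:nec}. Let $\sigma=\min_n|k_nX|$. Lemma \ref{characters}(i) shows that $\sigma$ is infinite and gives the last inequality. The middle one holds because $G/T$ is a quotient of each $G/G[k_n]\cong k_nG$. It remains to prove that $\delta(\sigma)\le|G/T|$.

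\smallskip
{\it Case 1. $\sigma=\omega$ and some $\chi\in X$ has infinite order.}
Lemma \ref{characters}(ii) with $Y=\langle\chi\rangle$ gives $\chi(G)=\T$. Since $\chi(T)\subseteq\Q/\Z$, the group $G/T$ maps onto $\R/\Q$. Hence $|G/T|\ge\cont=\delta(\omega)$.

\smallskip
{\it Case 2. $\sigma>\omega$ or $X$ is torsion.}
Now fewer than $\sigma$ elements of $X$ always generate a subgroup of size less than $\sigma$. Well-order $\sigma\times\N$ in type $\sigma$. Since $|k_nX|\ge\sigma$, we can recursively choose
$$
\chi_{\alpha,n}\in k_nX\setminus Y_{\alpha,n}\qquad(\alpha<\sigma,\ n\in\N),
$$
where $Y_{\alpha,n}$ is the subgroup generated by the characters chosen earlier. Let $h:\T\to\{0,1\}$ equal $0$ on the arc $[0,\frac12)$ and $1$ on the arc $[\frac12,1)$. Define $c:G\to\{0,1\}^\sigma$ by
\begin{equation}\label{eq:c}
c(g)(\alpha)=\limsup_{n\to\infty}h(\chi_{\alpha,n}(g)).
\end{equation}
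If $t\in T$, then $k_nt=0$, and hence $\chi_{\alpha,n}(t)=0$, for all large $n$. So $c$ is constant on the cosets of $T$, and $|c(G)|\le|G/T|$. We finish by showing that $c(G)$ is $\omega$-dense.

Fix $\varepsilon\in\{0,1\}^\sigma$. Following the well-order, and taking unions at limit stages, we build a homomorphism $\varphi$ from the group generated by all $\chi_{\alpha,n}$ to $\T$ such that
\begin{equation}\label{eq:phi}
h(\varphi(\chi_{\alpha,n}))=\varepsilon(\alpha)\qquad(\alpha<\sigma,\ n\in\N).
\end{equation}
Suppose that $\varphi$ is defined on $Y_{\alpha,n}$, and let $d\ge2$ be the order of $\chi=\chi_{\alpha,n}$ modulo $Y_{\alpha,n}$. If $d=\infty$, an extension of $\varphi$ can take any value at $\chi$. If $d$ is finite, it can take any value $z$ with $dz=\varphi(d\chi)$. These are $d$ equally spaced points of $\T$, so each of the two arcs contains one of them. In either case \eqref{eq:phi} can be arranged.

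Let $A\subseteq\sigma$ be countable. By Lemma \ref{characters}(ii), some $g\in G$ satisfies $\chi_{\alpha,n}(g)=\varphi(\chi_{\alpha,n})$ for all $\alpha\in A$ and $n\in\N$. By \eqref{eq:c} and \eqref{eq:phi}, $c(g)$ agrees with $\varepsilon$ on $A$.
\end{proof}

\begin{corollary}\label{restrictions}
Let $G$ be a pseudocompact abelian group.
\begin{itemize}
\item[(i)] $|kG|$ is finite or admissible for every $k\in\N$.
\item[(ii)] If $G$ is unbounded, then $\delta(\sigma)\le r_0(G)\le|G|_d\le2^\sigma$ for some $\sigma\ge\omega_1$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) If $kG$ is infinite, apply Theorem \ref{necessity} with all $k_n=k$.

(ii) All groups $n!G$ are infinite, so Theorem \ref{necessity} with $k_n=n!$ yields $\delta(\sigma)\le|G/t(G)|\le|G|_d\le2^\sigma$. The torsion-free group $G/t(G)$ is uncountable by Lemma \ref{delta}(i), so its size equals its rank $r_0(G)$.
\end{proof}

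\section{Pseudocompact group topologies via $\omega$-dense embeddings}
\label{sec:suf}

In this section the pair $(R,C)$ is either $(\Z,\T)$ or $(\Z(p^k),\Z(p^k))$ for a prime power $p^k$. Thus every power of $C$ is an injective $R$-module. We first recall a standard algebraic fact.

\begin{lemma}\label{plain}
If $\sigma$ is infinite, then every $R$-module $H$ with $|H|\le2^\sigma$ embeds in $C^\sigma$.
\end{lemma}
\begin{proof}
A maximal independent set of elements of infinite or prime order generates an essential subgroup $S$ of $H$. It suffices to embed $S$, since the embedding then extends to $H$ and remains injective. The vector spaces $\Q^\sigma$ and $\Z(q)^\sigma$, for $q$ prime, have dimension $2^\sigma$. So $S$ embeds in their direct sum, which embeds in $\T^\sigma$. If $R=\Z(p^k)$, then $pS=\{0\}$, and $S$ embeds in $\Z(p)^\sigma\subseteq C^\sigma$.
\end{proof}

To make the image $\omega$-dense, we use $\omega_1$ blocks of coordinates. Each free generator imitates a prescribed point on an initial segment of blocks, and follows the embedding of Lemma \ref{plain} on all later blocks. The use of uncountably many blocks to reconcile density with independence has a precedent in \cite[Lemma 3.1]{GM}.

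\begin{theorem}\label{embedding}
Let $\sigma\ge\omega_1$, and let $H$ be an $R$-module with $|H|\le2^\sigma$ which contains a free $R$-module of rank $\delta(\sigma)$. Then $H$ is isomorphic to an $\omega$-dense subgroup of $C^{\omega_1\times\sigma}$.
\end{theorem}
\begin{proof}
Write the points of $C^{\omega_1\times\sigma}$ as $d=(d_\xi)_{\xi<\omega_1}$ with $d_\xi\in C^\sigma$. Lemmas \ref{plain} and \ref{delta}(ii) provide an embedding $j:H\to C^\sigma$ and an $\omega$-dense set $D\subseteq C^{\omega_1\times\sigma}$ with $|D|\le\delta(\sigma)$. As $|\omega_1\times D|\le\delta(\sigma)$, there is a free submodule $F$ of $H$ with a basis $\{x_{\eta,d}:\eta<\omega_1,\ d\in D\}$. Let $E$ be a subgroup of $H$ maximal with respect to $E\cap F=\{0\}$. Then $E\oplus F$ is essential in $H$.

For $\xi<\omega_1$, let $f_\xi:E\oplus F\to C^\sigma$ be the homomorphism which equals $j$ on $E$ and satisfies
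\begin{equation}\label{eq:f}
f_\xi(x_{\eta,d})=
\begin{cases}
d_\xi&\text{if }\xi<\eta,\\
j(x_{\eta,d})&\text{if }\xi\ge\eta.
\end{cases}
\end{equation}
By injectivity, $(f_\xi)_{\xi<\omega_1}$ extends to a homomorphism $f:H\to C^{\omega_1\times\sigma}$.

Each $y\in E\oplus F$ involves finitely many $x_{\eta,d}$, so $f_\xi(y)=j(y)$ for all large $\xi$. Hence $f$ is injective on $E\oplus F$, and therefore on $H$. Each countable set of coordinates lies in $\eta\times\sigma$ for some $\eta<\omega_1$, and on $\eta\times\sigma$ every $d\in D$ agrees with $f(x_{\eta,d})$. Hence $f(H)$ is $\omega$-dense.
\end{proof}

The two choices of $(R,C)$ recover the constructions of \cite[Theorems 7.1 and 6.2]{DiS}.

\begin{corollary}\label{connected}
If $H$ is an abelian group and $\delta(\sigma)\le r_0(H)\le|H|\le2^\sigma$ for some $\sigma\ge\omega_1$, then $H$ admits a connected, locally connected pseudocompact group topology.
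\end{corollary}
\begin{proof}
Apply Theorem \ref{embedding} and Lemma \ref{topology} with $C=\T$.
\end{proof}

\begin{corollary}\label{bounded}
If $B$ is a bounded abelian group and $|nB|$ is finite or admissible for every $n\in\N$, then $B$ admits a zero-dimensional pseudocompact group topology.
\end{corollary}
\begin{proof}
By Theorem \ref{CR}(ii), the conclusion passes to finite direct sums. Each primary component of $B$ has the form $lB$ with $l\in\N$, and so inherits the hypothesis. By Pr\"ufer's theorem, we may thus assume that $B=\bigoplus_{i=1}^r\Z(p^i)^{(\alpha_i)}$.

Cut the list $\alpha_1,\dots,\alpha_r$ just after a largest term, and repeat this with the remaining tail until it is empty. This splits $B$ into summands
$$
Q=\bigoplus_{i=s}^k\Z(p^i)^{(\alpha_i)}
\quad\text{with}\quad
\alpha_k=\max\{\alpha_s,\dots,\alpha_r\}.
$$
If $\alpha_k$ is finite, then $Q$ is finite and we give it the discrete topology. Otherwise $|Q|=\alpha_k=|p^{k-1}B|$ is admissible, so $\delta(\sigma)\le\alpha_k\le2^\sigma$ for some $\sigma\ge\omega_1$ by Lemma \ref{delta}(i). The $\Z(p^k)$-module $Q$ contains a free module of rank $\alpha_k$, so Theorem \ref{embedding} and Lemma \ref{topology} apply with $C=\Z(p^k)$.
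\end{proof}

\section{The integer $m_G$ and Galindo-Macario decompositions}
\label{sec:GM}

Fix an abelian group $G$ and put $\kappa=|G|_d$. If $G$ is bounded, then $\kappa=1$; otherwise $\kappa$ is infinite. In both cases $\kappa\cdot\kappa=\kappa$.

\begin{lemma}\label{ideal}
The integer $m=m_G$ exists, and for every $n\in\N$,
$$
nG\text{ is \cd}\iff|nG|=\kappa\iff m\mid n.
$$
\end{lemma}
\begin{proof}
The inequalities $\kappa\le|knG|\le|kG|$, for $k\in\N$, show that $|nG|_d=\kappa$. This gives the first equivalence and the existence of $m$. Since $(a-b)G\subseteq aG+bG$, the set $\{a\in\Z:|aG|\le\kappa\}$ is a subgroup of $\Z$. Its least positive element is $m$, which gives the second equivalence.
\end{proof}

The splitting argument in item (i) below is Kulikov's classical one; see \cite{Fuchs}.

\begin{lemma}\label{split}
Let $m=m_G$.
\begin{itemize}
\item[(i)] $G$ has a Galindo-Macario decomposition $B\oplus H$ with $mB=\{0\}$.
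\item[(ii)] Every Galindo-Macario decomposition $G=B\oplus H$ satisfies $|H|=\kappa$ and $r_0(H)=r_0(G)$. It is minimal if and only if $mB=\{0\}$.
\item[(iii)] If the decomposition is minimal and $n\in\N$, then
$$
|nB|=|nG[m]|=
\begin{cases}
1&\text{if }m\mid n,\\
|nG|&\text{otherwise.}
\end{cases}
$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $G$ is bounded, take $B=G$ and $H=\{0\}$. Otherwise $|mG|=\kappa$ is infinite. Starting from $mG$, adjoin one solution of each equation $nx=y$ which is solvable in $G$ and has $y$ in the current subgroup. After $\omega$ rounds we obtain a subgroup $H\supseteq mG$ of size $\kappa$ which is pure, that is, $H\cap nG=nH$ for all $n\in\N$. It is \cd, because $|nH|\ge|nmG|=\kappa$.

As $G/H$ is bounded, it is a direct sum of cyclic groups $\langle x_i+H\rangle$ of finite orders $n_i$. By purity, $n_ix_i=n_iy_i$ for some $y_i\in H$. Since $n_i(x_i-y_i)=0$, the assignment $x_i+H\mapsto x_i-y_i$ defines a homomorphic section of $G\to G/H$. Its image $B$ satisfies $G=B\oplus H$ and $mB\subseteq B\cap H=\{0\}$.

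(ii) Let $e$ be the exponent of $B$. Then $eG=eH$ is \cd\ and has size $|H|$. By Lemma \ref{ideal}, $|H|=\kappa$ and $m\mid e$. In view of (i), the least possible exponent is $m$. The free ranks agree because $B$ is torsion.

(iii) By (ii), $B\subseteq G[m]\subseteq G$. This settles the case $m\mid n$. Otherwise Lemma \ref{ideal} gives $\kappa<|nG|=|nB|\cdot|nH|=|nB|\cdot\kappa$. As $\kappa$ is $1$ or infinite, $|nB|=|nG|$, and $|nG[m]|$ lies between these two cardinals.
\end{proof}

\begin{remark}
Our $m_G$ is that of \cite[Definition 6.1]{DDS}. The abstract of \cite{DDS} speaks instead of the least $n$ with $|nG|=|kG|$ for all $k\ge n$. By Lemma \ref{ideal}, such an $n$ exists only when $m_G=1$, and then the least one equals $m_G$. In general, $k$ should range over the multiples of $n$.
\end{remark}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

We have $r_0(mG)=r_0(G)$, and Lemma \ref{ideal} gives $|mG|_d=|mG|=|G|_d$. In particular, if $mG\ne\{0\}$, then both $G$ and $mG$ are unbounded.

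\smallskip
(i)$\to$(iv) Corollary \ref{restrictions}(ii) gives (a). By Lemma \ref{split}(iii), $|nG[m]|$ equals $1$ or $|nG|$, so Corollary \ref{restrictions}(i) gives (b).

\smallskip
(iii)$\to$(iv) For (a), apply Corollary \ref{restrictions}(ii) to $mG$. For (b), apply Corollary \ref{restrictions}(i) to $G[m]$.

\smallskip
(iv)$\to$(v) By (b) and Lemma \ref{split}(iii), Corollary \ref{bounded} applies to $G[m]$ and to the summand $B$ of any minimal decomposition. By Lemma \ref{split}(ii), the group $mG$ and the summand $H$ of any decomposition have size $|mG|$ and free rank $r_0(G)$. So, by (a), they are either trivial or covered by Corollary \ref{connected}.

\smallskip
(v)$\to$(iii) is immediate.

\smallskip
(v)$\to$(ii) and (v)$\to$(vi) Lemma \ref{split} provides a minimal decomposition $G=B\oplus H$. The topologies on $B$ and $H$ given by (v) witness (ii). Their product is pseudocompact by Theorem \ref{CR}(ii). Since $B$ is zero-dimensional and $H$ is connected, the component of $0$ in the product is $H$. This proves (vi).

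\smallskip
Finally, (ii)$\to$(i) follows from Theorem \ref{CR}(ii), and (vi)$\to$(i) is immediate.
\qed

\bigskip
\noindent
{\bf Statement on the use of AI:} The arguments and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{CEG} F.~S. Cater, P. Erd\H{o}s and F. Galvin, {\em On the density of $\lambda$-box products}, General Topology Appl. 9 (1978), 307--312.

\bibitem{CR85} W.~W. Comfort and L.~C. Robertson, {\em Cardinality constraints for pseudocompact and for totally dense subgroups of compact topological groups}, Pacific J. Math. 119 (1985), 265--285.

\bibitem{CR88} W.~W. Comfort and L.~C. Robertson, {\em Extremal phenomena in certain classes of totally bounded groups}, Dissertationes Math. 272 (1988).

\bibitem{CRoss} W.~W. Comfort and K.~A. Ross, {\em Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. 16 (1966), 483--496.

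\bibitem{DDS} D. Dikranjan, A. Dorantes-Aldama and D. Shakhmatov, {\em A complete description of the algebraic structure of pseudocompact abelian groups}, arXiv:2611.03270 (2026).

\bibitem{DiG} D. Dikranjan and A. Giordano Bruno, {\em $w$-Divisible groups}, Topology Appl. 155 (2008), 252--272.

\bibitem{DiG2} D. Dikranjan and A. Giordano Bruno, {\em A factorization theorem for topological abelian groups}, Comm. Algebra 43 (2015), 212--224.

\bibitem{DiS} D. Dikranjan and D. Shakhmatov, {\em Algebraic structure of pseudocompact groups}, Mem. Amer. Math. Soc. 133 (1998), no.~633.

\bibitem{Fuchs} L. Fuchs, {\em Infinite Abelian Groups}, Vol.~I, Academic Press, New York, 1970.

\bibitem{GM} J. Galindo and S. Macario, {\em Pseudocompact group topologies with no infinite compact subsets}, J. Pure Appl. Algebra 215 (2011), 655--663; arXiv:0812.5033.

\bibitem{HM} S. Hern\'andez and S. Macario, {\em Dual properties in totally bounded Abelian groups}, Arch. Math. (Basel) 80 (2003), 271--283.

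\bibitem{HR} E. Hewitt and K.~A. Ross, {\em Abstract Harmonic Analysis}, Vol.~I, Springer, Berlin, 1963.

\end{thebibliography}

\end{document}
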